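\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasiconformal classes of Cantor sets]{Quasiconformal classes of Cantor sets and a conjecture of Shiga}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cantor sets obtained by removing, at step $n$, the middle proportion $q_n$ of each interval. We prove Shiga's conjecture that the sequences $(q_n)$ which give any one quasiconformal class form a set of product measure zero. We also determine exactly when two of these sets are quasiconformally equivalent, if both sequences are bounded away from zero or both are monotone.
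\end{abstract}

\maketitle

\section{Introduction}

Any two planar Cantor sets are related by a homeomorphism of the plane. Asking that the homeomorphism be quasiconformal leads to a geometric classification. It is well understood for the most regular sets, since those which are uniformly perfect and uniformly disconnected form a single class (see \cite{DS}, \cite{Mac}). Beyond this class the problem is already difficult for the following family.

Given $\omega=(q_n)\in\Omega=(0,1)^{\mathbb N}$, start with $[0,1]$ and at step $n$ remove from each remaining interval $I$ the concentric open interval of length $q_n|I|$. What is left is the \emph{generalized Cantor set} $E(\omega)$.

\begin{definition}
The sets $E(\omega)$ and $E(\omega')$ are \emph{quasiconformally equivalent} if $f(E(\omega))=E(\omega')$ for some quasiconformal map $f:\mathbb C\to\mathbb C$. The \emph{moduli space} $\mathcal M(\omega)$ is the set of all $\omega'\in\Omega$ for which this holds.
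\end{definition}

These spaces were studied by Shiga in a series of papers. In \cite{S2} he determined the moduli space of the middle-third set, and conjectured that
\[
m_\infty(\mathcal M(\omega))=0\quad\text{for every }\omega\in\Omega,
\]
where $m_\infty$ is the product of Lebesgue measures. He proved this when $\sup q_n<1$. In \cite{S3} he showed that every moduli space is a Borel set and that at most one can have positive measure, leaving the conjecture open.

We prove the conjecture. The main step is to show that every quasiconformal equivalence has a point at which it matches the dimension functions of the two sets at all scales. This gives a necessary condition, valid for all pairs of sequences, in terms of the numbers
\[
L_n=\log\frac{2}{1-q_n}.
\]

We then turn to the classification. For sequences bounded away from zero, Shiga \cite{S1} proved that $L_n-L_n'=O(1)$ is sufficient for equivalence. For increasing sequences he proved in \cite{S3} that it is necessary for $L_n$ and $L_n'$ to be comparable. We show that comparability is both necessary and sufficient for all sequences bounded away from zero.

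When $q_n$ decreases to zero the numbers $L_n$ carry no information. We classify these sets by means of an ordering of the sequences $\log(1/q_n)$, and so complete the classification for monotone sequences. For instance, the sets with $q_n=(n+1)^{-p}$, $p>0$, are all equivalent, although some have positive length and some do not. On the other hand, no two Smith--Volterra--Cantor sets are equivalent. For non-monotone sequences with $\inf q_n=0$ we obtain only the necessary condition.

\section{Quasisymmetric Maps and Doubling Measures}

Logarithms are to base $2$, $\mathbb N=\{1,2,\dots\}$, and $B(x,r)$ is a closed ball. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. Constants may depend on the sequences and maps under discussion, but never on a point, a scale or a level.

An embedding $f$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
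\[
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\left(\frac{|x-y|}{|x-z|}\right)\quad\text{whenever }x\neq z.
\]
We use two standard facts (see \cite{AIM}). First, if $f:\mathbb C\to\mathbb C$ is quasiconformal, then there is $K\ge1$ such that $f$ and $f^{-1}$ are $\eta$-quasisymmetric with $\eta(t)=K\max(t^K,t^{1/K})$. Second, a sequence of such maps which fix $0$ and $1$ and have uniformly bounded dilatation has a subsequence converging locally uniformly to a quasiconformal map, and the inverses converge as well.

Put $\rho_x(r)=\max_{|y-x|=r}|f(y)-f(x)|$. The first fact gives
\begin{equation}\label{balls}
B(f(x),\rho_x(r)/K)\subseteq f(B(x,r))\subseteq B(f(x),\rho_x(r))
\end{equation}
and
\begin{equation}\label{power}
K^{-1}(R/r)^{1/K}\le\frac{\rho_x(R)}{\rho_x(r)}\le K(R/r)^K\quad\text{for }0<r\le R.
\end{equation}

Recall that a compact set $E$ is \emph{uniformly perfect} if there is $c>0$ such that $E$ meets $B(x,r)\setminus B(x,cr)$ for all $x\in E$ and $0<r<\diam E$. The next result combines a theorem of Vellis with the Beurling--Ahlfors extension.

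\begin{theorem}[{\cite[Thm.~1.2]{Ve}, \cite{BA}}]\label{extension}
If $E\subseteq\mathbb R$ is compact and uniformly perfect, then every increasing quasisymmetric map $E\to\mathbb R$ extends to a quasisymmetric homeomorphism of $\mathbb R$. Every increasing quasisymmetric homeomorphism of $\mathbb R$ extends to a quasiconformal map of $\mathbb C$.
\end{theorem}

We will need to compare two measures that may be mutually singular. The next lemma follows a bounded path of a martingale, a device familiar from the theory of Bloch functions (see \cite{Mak}).

\begin{lemma}\label{steer}
Let $\mu,\nu$ be probability measures on $X$. Let $\mathcal Q_0=\{X\},\mathcal Q_1,\dots$ be finite partitions of $X$ into sets of positive $\mu$- and $\nu$-measure, each refining the previous one. Put $d(Q)=\log(\mu(Q)/\nu(Q))$, and suppose that $d$ changes by at most $C_0$ on passing from a set to any of its children.
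\begin{enumerate}
\item[(i)] Every $Q\in\mathcal Q_k$ begins a chain $Q=Q_k\supseteq Q_{k+1}\supseteq\cdots$, with $Q_j\in\mathcal Q_j$, such that $|d(Q_j)-d(Q)|\le C_0$ for all $j$.
\item[(ii)] For each $n$ we have $\min d(\mathcal Q_n)\le0\le\max d(\mathcal Q_n)$, and consecutive elements of the set $d(\mathcal Q_n)$ differ by at most $3C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of $2^{-d}$ at a set is a weighted average of its values at the children. Hence there is a child at which $d$ is no smaller and a child at which it is no larger. For (i), take $Q_{j+1}$ of the first kind if $d(Q_j)\le d(Q)$, and of the second kind otherwise.

Since $d(X)=0$, the same remark gives the first claim of (ii). Now let $t$ lie between $0$ and $d(Q)$, where $Q\in\mathcal Q_n$. Then $Q$ or one of its ancestors satisfies $|d-t|\le C_0/2$. By (i), some element of $d(\mathcal Q_n)$ is within $3C_0/2$ of $t$. The second claim follows.
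\end{proof}

A measure $\mu$ on a metric space $X$ is \emph{doubling} if $0<\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in X$ and $r>0$.

\begin{proposition}\label{point}
If $\mu$ and $\nu$ are doubling Borel probability measures on a compact metric space $X$, then there is $x\in X$ such that $\mu(B(x,r))\asymp\nu(B(x,r))$ for all $r>0$.
\end{proposition}

\begin{proof}
The space $X$ is doubling, so by \cite[Thm.~2.1]{KRS} there are constants $\theta\in(0,1)$ and $c,C>0$, and nested finite Borel partitions $\mathcal Q_0=\{X\},\mathcal Q_1,\dots$, such that every $Q\in\mathcal Q_k$ satisfies
\[
B(x_Q,c\theta^k)\subseteq Q\subseteq B(x_Q,C\theta^k)\quad\text{for some }x_Q\in X.
\]
By doubling, $\mu(Q)\asymp\mu(B(x,\theta^k))$ for all $x\in\overline Q$, and likewise for $\nu$. In particular Lemma \ref{steer} applies, and yields a chain with $\mu(Q_k)\asymp\nu(Q_k)$ for all $k\geq0$. The point $x\in\bigcap\overline{Q_k}$ has the required property for $r=\theta^k$, and hence for all $r$.
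\end{proof}

\section{Cantor sets and their moduli spaces}

\subsection{The sets $E(\omega)$}

Write $E=E(\omega)$. The $2^n$ closed intervals that remain after step $n$ are the \emph{intervals of level $n$}, and their intersections with $E$ are the \emph{cylinders of level $n$}. The $2^{n-1}$ open intervals removed at step $n$ are the \emph{gaps of level $n$}. Intervals and gaps of level $n$ have lengths
\[
\ell_n=2^{-n}\prod_{j=1}^n(1-q_j)\quad\text{and}\quad g_n=q_n\ell_{n-1},
\]
respectively. Thus $L_n=\log(\ell_{n-1}/\ell_n)>1$. The corresponding objects for $E'=E(\omega')$ carry a prime.

Let $\mu$ be the measure that gives mass $2^{-n}$ to each cylinder of level $n$, and put
\[
N(r)=\min\{n\ge0:\ell_n\le r\},\qquad h(r)=2^{-N(r)}.
\]
We call $h$ the \emph{dimension function} of $E$. It is a step version of the associated dimension function used by Cabrelli, Hare and Molter \cite{CHM} to classify Cantor sets by their Hausdorff and packing measures. We compare it with $\mu$ by the same kind of count as in their paper.

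\begin{lemma}\label{regular}
For $x\in E$ and $r>0$ we have $h(2r)\le2h(r)$ and
\[
h(r)\le\mu(B(x,r))\le6h(r).
\]
If $f$ is quasiconformal and $f(E)=E'$, then the measure $\nu(A)=\mu'(f(A))$ satisfies
\[
\nu(B(x,r))\asymp h'(\rho_x(r)).
\]
Both $\mu$ and $\nu$ are doubling on $E$.
\end{lemma}

\begin{proof}
The first inequality holds because $\ell_{n+1}<\ell_n/2$. Let $n=N(r)$. The ball $B(x,r)$ contains an interval of level $n$. If $n\ge1$, then $r<\ell_{n-1}$, so the ball meets at most three intervals of level $n-1$. This proves the bounds for $\mu$. The rest follows from the same bounds for $\mu'$, together with \eqref{balls} and \eqref{power}.
\end{proof}

From now on, whenever an equivalence $f$ is given, $\nu$ denotes this measure.

\subsection{The measure of a moduli space}

\begin{theorem}\label{invariant}
Let $\omega,\omega'\in\Omega$, and let $f$ be a quasiconformal map with $f(E)=E'$. Then there is $x\in E$ such that $h'(\rho_x(r))\asymp h(r)$ for all $r>0$. Moreover, there is an integer $C$ such that, for all $n$,
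\begin{equation}\label{window}
L_n\le C\max_{|j-n|\le C}L_j'\quad\text{and}\quad L_n'\le C\max_{|j-n|\le C}L_j.
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{regular} and Proposition \ref{point}. It says that $|N'(\rho_x(r))-N(r)|\le k$ for some integer $k$ and all $r$. For $n\ge k+2$ we therefore have $\rho_x(\ell_n)\ge\ell'_{n+k}$ and $\rho_x(\ell_{n-1})<\ell'_{n-k-2}$. By \eqref{power},
\[
\frac{L_n}{K}-\log K\le\log\frac{\rho_x(\ell_{n-1})}{\rho_x(\ell_n)}\le\sum_{j=n-k-1}^{n+k}L_j'.
\]
Since $L_j'>1$, this gives the first inequality in \eqref{window}; the finitely many smaller $n$ are handled by increasing $C$. For the second, use $f^{-1}$.
\end{proof}

We can now prove Shiga's conjecture.

\begin{theorem}\label{conjecture}
For every $\omega\in\Omega$ we have $m_\infty(\mathcal M(\omega))=0$.
\end{theorem}

\begin{proof}
If $(L_n)$ is bounded, then by \eqref{window} every $\omega'\in\mathcal M(\omega)$ has $\sup q_n'<1$. Such sequences form a null set.

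Suppose $(L_n)$ is unbounded. By \eqref{window},
\[
\mathcal M(\omega)\subseteq\bigcup_{C=1}^\infty\bigcap_{n=1}^\infty A_{C,n},\qquad A_{C,n}=\Big\{\omega':\max_{|j-n|\le C}L_j'\ge L_n/C\Big\}.
\]
The condition $L_j'\ge t$ means $1-q_j'\le2^{1-t}$, so $m_\infty(A_{C,n})\le(2C+1)2^{1-L_n/C}$. For fixed $C$ the infimum of this bound over $n$ is zero. Hence each of the intersections is a null set.
\end{proof}

\section{Quasiconformal Classification}

\subsection{Sequences bounded away from zero}

In this subsection $q_n,q_n'\ge\delta>0$ for all $n$. If the smallest cylinder containing two distinct points $x,y\in E$ has level $k$, then
\begin{equation}\label{ultra}
\delta\ell_k\le|x-y|\le\ell_k.
\end{equation}
Our aim is to remove the shift of indices in \eqref{window}. We first show that well isolated cylinders are preserved.

\begin{lemma}\label{cylinders}
Let $f$ be quasiconformal with $f(E)=E'$. There are $T_0,\Lambda>1$ such that if $Q$ is a cylinder of level $n\ge1$ with $L_n\ge T_0$, then $f(Q)$ is a cylinder of some level $m\ge1$ with $L_m'\ge L_n/\Lambda$. The same holds for $f^{-1}$.
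\end{lemma}

\begin{proof}
Put $A=f(Q)$ and $t=2^{-L_n}/\delta$. By \eqref{ultra}, $\diam Q\le t\dist(Q,E\setminus Q)$. Applying quasisymmetry at a point of $Q$ whose image is nearest to $E'\setminus A$, we get
\[
\diam A\le2\eta(t)\dist(A,E'\setminus A).
\]
Let $Q'$ be the smallest cylinder containing $A$, and let $m$ be its level. Then $\diam A\ge\delta\ell_m'$. If $A\ne Q'$, then $\dist(A,E'\setminus A)\le\ell_m'$ and so $\delta\le2\eta(t)$, which is false for large $T_0$. Thus $A=Q'$, and $m\ge1$ because $A\ne E'$. Now $\dist(A,E'\setminus A)\le\ell'_{m-1}$ gives $2^{-L_m'}\le2Kt^{1/K}$. Hence $L_m'\ge L_n/(2K)$ if $T_0$ is large.
\end{proof}

\begin{theorem}\label{lower}
Suppose $\inf q_n>0$ and $\inf q_n'>0$. The following are equivalent:
\begin{enumerate}
\item $E(\omega)$ and $E(\omega')$ are quasiconformally equivalent;
\item $L_n\asymp L_n'$;
\item there is a quasiconformal map of $\mathbb C$ which, for every $n$, sends the cylinders of level $n$ of $E(\omega)$ onto those of $E(\omega')$, in order.
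\end{enumerate}
\end{theorem}

\begin{proof}
(3 $\Rightarrow$ 1) is trivial.

(1 $\Rightarrow$ 2) A cylinder of level $n\geq1$ which contains $x$ also contains $E\cap B(x,\delta\ell_{n-1}/2)$, and its parent lies in $B(x,\ell_{n-1})$. As $\nu$ is doubling, Lemma \ref{steer} applies to the partitions into cylinders, with some integer $C_0\geq1$. Put $W=6C_0$. By symmetry, and since $L_n'>1$, it is enough to prove that
\[
L_n'\ge\Lambda^{-2W-1}L_n\quad\text{whenever }L_n\ge\Lambda^{2W+2}T_0.
\]

Fix such an $n$. The $W+1$ intervals $[T/\Lambda^2,T)$ with $T=\Lambda^{-2i}L_n$, $0\le i\le W$, are disjoint. Choose one that contains none of $L_{n+1},\dots,L_{n+W}$, and note that $T/\Lambda^2\ge T_0$. Let
\[
S=\{j:0\le j\le W,\ L_{n+j}\ge T\},\qquad S'=\{m\ge1:L_m'\ge T/\Lambda\}.
\]
Then $0\in S$, and it suffices to show that $n\in S'$.

By Lemma \ref{cylinders}, each cylinder $Q$ of level $n$ is mapped onto a cylinder, whose level must be $n+d(Q)$. Let $Z\subseteq\mathbb Z$ be the set of these numbers $d(Q)$. We claim that
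\begin{equation}\label{pattern}
j\in S\iff n+d+j\in S'\qquad(d\in Z,\ 0\le j\le W).
\end{equation}
Fix $Q$ with $d(Q)=d$. We prove \eqref{pattern} by induction on $j$, together with the statement that, for $j\in S$, the cylinders of level $n+j$ in $Q$ are mapped onto the cylinders of level $n+d+j$ in $f(Q)$. The case $j=0$ is Lemma \ref{cylinders}. Let $j\ge1$, and let $i$ be the largest element of $S$ below $j$.

Suppose $j\in S$. The $2^j$ cylinders of level $n+j$ in $Q$ are mapped onto cylinders whose levels lie in $S'$. By the induction hypothesis these levels exceed $n+d+i$, and hence are at least $n+d+j$. The $2^j$ images partition $f(Q)$, so a comparison of $\mu'$-measures shows that all the levels equal $n+d+j$.

Suppose, conversely, that $n+d+j\in S'$. The $2^j$ cylinders of this level in $f(Q)$ are images of cylinders with levels $n+k$, where $k>i$ and $L_{n+k}\ge T/\Lambda^2$. By the choice of $T$, any such $k\le W$ belongs to $S$. Hence $k\ge j$ in every case. Comparing measures gives $k=j$, so $j\in S$. This proves the claim.

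If $0\in Z$, we are done by \eqref{pattern}. Otherwise Lemma \ref{steer}(ii) shows that $Z$ has elements of both signs, and contains some $d_0$ with $-W/2\le d_0<0$. If $d$ and $d+p$ are consecutive elements of $Z$, then $p\le W/2$, and \eqref{pattern} shows that $p$ is a period of the word $(1_S(j))_{0\le j\le W}$. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p_1+p_2$ with periods $p_1,p_2$ has period $\gcd(p_1,p_2)$. So the greatest common divisor $p_0$ of all the consecutive differences is a period.

All elements of $Z$ are congruent modulo $p_0$ to one number $r$, with $0\le r<p_0$. Since $\nu(E)=1$,
\[
\sum_Q2^{-d(Q)}=2^n,
\]
where the sum has $2^n$ terms. Multiply by $2^{r+kp_0}$, with $k$ large, and reduce modulo $2^{p_0}-1$. The result is $2^n\equiv2^{n+r}$. Thus $2^{p_0}-1$ divides $2^r-1$, which forces $r=0$. Consequently $-d_0$ is a multiple of $p_0$, and so $-d_0\in S$. Taking $d=d_0$ and $j=-d_0$ in \eqref{pattern} gives $n\in S'$.

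(2 $\Rightarrow$ 3) We use a decomposition into pairs of pants, as in \cite{S1}, with annuli inserted between them. For an interval $I$ of level $n$, let $D_I$ be the concentric disc of radius $(1+\delta)\ell_n/2$. If $n\ge1$, let $D_I^+$ be the concentric disc of radius $\ell_n/2+3\delta\ell_{n-1}/8$. The logarithm of the ratio of these radii is
\[
\log\frac{1+\frac34\delta\,2^{L_n}}{1+\delta}\asymp L_n.
\]
By (2), radial stretches of uniformly bounded dilatation map the annuli $D_I^+\setminus D_I$ onto the corresponding annuli for $\omega'$.

If $J_1,J_2$ are the children of $I$, then $D_{J_1}^+$ and $D_{J_2}^+$ lie in $D_I$, at distance at least $\delta|I|/8$ from each other and from $\partial D_I$. Up to similarity, the regions $D_I\setminus(D_{J_1}^+\cup D_{J_2}^+)$ belong to a smooth, non-degenerate family with parameter $q_{n+1}$ in the compact interval $[\delta,1]$. Any two of them are therefore related by a diffeomorphism of uniformly bounded dilatation which has the form $z\mapsto\alpha z+\beta$, $\alpha>0$, on each boundary circle.

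Glue these maps down to level $k$, using the identity outside $D_{[0,1]}$ and similarities on the discs $D_I$ of level $k$. The resulting maps fix $0$ and $1$, have uniformly bounded dilatation, and match the intervals of level $k$ in order. A subsequential limit satisfies (3).
\end{proof}

\subsection{Sequences decreasing to zero}

In this subsection $(q_n)$ and $(q_n')$ are non-increasing and tend to zero. Put
\[
a_n=\lceil\log(1/q_n)\rceil,\quad b_n=\lceil\log(1/q_n')\rceil,\quad \tau(n)=n+a_n,\quad\tau'(n)=n+b_n.
\]
The sequences $a$ and $b$ are non-decreasing. Since $1<L_n\le L_1$, the set $E$ is uniformly perfect, and
\begin{equation}\label{levels}
N(r)-N(R)-1\le\log(R/r)\le L_1\big(N(r)-N(R)+1\big)\quad\text{for }0<r\le R\le1.
\end{equation}
Also $\ell_{\tau(n)}=2^{-a_n-1}\ell_{n-1}\prod_{j=n}^{\tau(n)}(1-q_j)$, and the product is at least $(1-q_n)^{a_n+1}$, which tends to $1$. Thus
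\begin{equation}\label{gapsize}
g_n\asymp\ell_{\tau(n)}.
\end{equation}

\begin{definition}
We write $b\preceq a$ if there are a strictly increasing map $U:\mathbb N\to\mathbb N$ and a constant $C$ such that, for all $n$,
\[
U(n+1)-U(n)\le C\quad\text{and}\quad b_{U(n)}\le U(n+a_n)-U(n)+C.
\]
We then say that $U$ \emph{witnesses} $b\preceq a$.
\end{definition}

The second condition reads $\tau'\circ U\le U\circ\tau+C$. As the increments are bounded, a composition of witnesses is again a witness, so $\preceq$ is transitive. We will often use that $U(n)\ge n$ and $U(n+j)\ge U(n)+j$.

The classification rests on two lemmas. The first shows that an equivalence nearly preserves gaps, although it need not preserve the real line.

\begin{lemma}\label{gaps}
Let $f$ be quasiconformal with $f(E)=E'$. There is an injective map $G\mapsto G'$ from all but finitely many gaps of $E$ to gaps of $E'$ such that, if $G=(x,y)$, the endpoints of $G'$ can be labelled $x',y'$ with
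\begin{equation}\label{near}
|x'-f(x)|,\ |y'-f(y)|\le\varepsilon|f(x)-f(y)|.
\end{equation}
Here $\varepsilon\in(0,1/4)$ is any fixed number with $\eta(2\varepsilon)<1/2$.
\end{lemma}

\begin{proof}
Suppose there are infinitely many gaps $G_k=(x_k,y_k)$ for which no gap of $E'$ satisfies \eqref{near}. Their levels tend to infinity. Let $\phi_k$ and $\psi_k$ be the affine maps with real coefficients that send $x_k,y_k$ and $f(x_k),f(y_k)$, respectively, to $0,1$. We may assume that $f_k=\psi_k\circ f\circ\phi_k^{-1}$ converges to a quasiconformal map $F$.

A gap $G$ of level $n$ is flanked by two intervals of length $(1-q_n)|G|/(2q_n)$. A gap of level $j>n$ inside one of them has length at most $2^{L_1}q_n\ell_j$, and its distance from $G$ is at least $\ell_j$. Since $q_n\to0$, every point of $Y=\mathbb R\setminus(0,1)$ is a limit of points of $\phi_k(E)$. Hence $F(Y)\subseteq\mathbb R$. The two rays that form $Y$ are then mapped onto disjoint closed rays with endpoints $0$ and $1$, so $F(Y)=Y$.

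It follows that $F^{-1}([\varepsilon,1-\varepsilon])$ has positive distance from $Y$, and $Y\supseteq\phi_k(E)$. For large $k$ the interval $[\varepsilon,1-\varepsilon]$ therefore misses $\psi_k(E')$, a set which contains $0$ and $1$. This gives a gap satisfying \eqref{near}, a contradiction.

For injectivity, suppose $G_1=(x,y)$ and $G_2$ are assigned the same gap. We may assume that the images of the endpoints of $G_2$ are no further apart than $f(x)$ and $f(y)$. Then the endpoints of $G_2$ can be labelled $z,w$ with $|f(z)-f(x)|,\,|f(w)-f(y)|\le2\varepsilon|f(x)-f(y)|$. Quasisymmetry of $f^{-1}$ gives $|z-x|,\,|w-y|<|G_1|/2$. So $G_2$ contains the midpoint of $G_1$, and $G_1=G_2$.
\end{proof}

The second lemma is combinatorial. Suppose $U$ witnesses $b\preceq a$ and $V$ witnesses $a\preceq b$. The compositions $\widetilde U=UVU$ and $\widetilde V=VUV$ witness the same two relations. Fix an integer $C$ that serves for all four maps, and let $H=C^2+2$. Distances in $\mathbb Z^2$ are taken in the maximum norm.

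Call $(s,t)\in\mathbb N^2$ \emph{admissible} if $t\le\widetilde U(s)$ and $s\le\widetilde V(t)$. The point $(1,1)$ is admissible, and adding $(1,1)$ preserves admissibility. A \emph{route} is an infinite sequence of admissible points $p_0,p_1,\dots$ in which each \emph{step} $p_{j+1}-p_j$ is of one of three kinds:
\begin{itemize}
\item $(1,1)$;
\item $(1,k)$, where $2\le k<H$ and $p_j+(2,1)$ is admissible;
\item $(k,1)$, where $2\le k<H$ and $p_j+(1,2)$ is admissible.
\end{itemize}

\begin{lemma}\label{routes}
To every admissible $(n,m)$ one can assign a sequence of steps with the following property. Starting at any admissible point within distance $H$ of $(n,m)$, these steps produce a route, and this route passes within distance $O(1)$ of $(\tau(n),\tau'(m))$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\Delta=b_m-a_n\ge0$. For $j\ge0$ put
\[
u(j)=\widetilde U(n+j)-(m+j),\qquad v(j)=\widetilde V(m+j)-(n+j).
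\]
These functions are non-negative and non-decreasing, with increments at most $C-1$. Let $x=n+a_n$. Since $m\le\widetilde U(n)$,
\[
b_m\le b_{\widetilde U(n)}\le\widetilde U(x)-\widetilde U(n)+C.
\]
Using, in turn, the bound on increments, $\widetilde U(n)\ge m$ and $\widetilde U(n)\ge n$, we obtain
\begin{equation}\label{three}
\Delta-C\le\min\{Ca_n,\ u(a_n),\ \widetilde U(x)-x\}.
\end{equation}
We claim that also
\begin{equation}\label{slack}
\Delta-C\le(C+1)v(a_n).
\end{equation}
Let $z=V(m)$, so that $V(m+a_n)\ge z+a_n$. If $z\le n$, then $z+a_n\ge\tau(z)$. As $U(z)\ge m$, it follows that
\[
UV(m+a_n)\ge\tau'(U(z))-C\ge UV(m)+b_m-C.
\]
The map $V$ does not decrease distances, so $\widetilde V(m+a_n)\ge\widetilde V(m)+b_m-C\ge n+b_m-C$. Thus $v(a_n)\ge\Delta-C$. If $z>n$, then $V(m+a_n)\ge x$, so $y=VU(x)$ satisfies $0\le y-x\le v(a_n)$. Since $U(x)\le y$,
\[
\widetilde U(x)-x=U(y)-x\le U(x)+C(y-x)-x\le(C+1)(y-x).
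\]
Together with \eqref{three}, this proves \eqref{slack}.

Now set $R=(C+1)^2H+H$ and
\[
e(j)=\min\{\Delta,\ Cj,\ u(j),\ (C+1)v(j)\},\qquad e^*(j)=\max\{e(j)-R,0\}.
\]
Both functions vanish at $0$ and have increments between $0$ and $C^2$. By \eqref{three} and \eqref{slack}, $\Delta-C\le e(a_n)\le\Delta$. We assign to $(n,m)$ the steps $(1,\,1+e^*(j+1)-e^*(j))$. From an admissible point $(s,t)$ within distance $H$ of $(n,m)$ they lead to
\[
p_j=(s+j,t_j),\qquad t_j=t+j+e^*(j).
\]
The point $p_{a_n}$ is within distance $H+C+R$ of $(\tau(n),\tau'(m))$.

It remains to check that this is a route. Clearly $s+j\le\widetilde V(t_j)$, and $t_j\le\widetilde U(s+j)$ if $e^*(j)=0$. If $e^*(j)>0$, then
\[
t_j\le m+H+j+u(j)-R=\widetilde U(n+j)+H-R\le\widetilde U(s+j)+(C+1)H-R.
\]
So every $p_j$ is admissible. If the step at $p_j$ is not $(1,1)$, then $e(j+1)>R$. Hence $e(j)>R-H$ and $v(j)>(C+1)H$. Therefore
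\[
\widetilde V(t_j+1)\ge\widetilde V(m+j)-CH+1=n+j+v(j)-CH+1\ge s+j+2.
\]
Since also $t_j+1\le\widetilde U(s+j+2)$, the point $p_j+(2,1)$ is admissible.
\end{proof}

\begin{theorem}\label{decreasing}
Suppose $(q_n)$ and $(q_n')$ are non-increasing and tend to zero. The following are equivalent:
\begin{enumerate}
\item $E(\omega)$ and $E(\omega')$ are quasiconformally equivalent;
\item $a\preceq b$ and $b\preceq a$;
\item an increasing quasisymmetric homeomorphism of $\mathbb R$ maps $E(\omega)$ onto $E(\omega')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3 $\Rightarrow$ 1) follows from Theorem \ref{extension}.

(1 $\Rightarrow$ 2) By symmetry it is enough to show $b\preceq a$. A cylinder $Q$ of level $n$ contains $E\cap B(y,\ell_{n+1})$, where $y$ is an endpoint of its middle gap. As $\ell_{n+1}\asymp\ell_n$, Lemma \ref{regular} gives
\begin{equation}\label{mass}
\nu(Q)\asymp\nu(B(x,\ell_n))\asymp h'(\rho_x(\ell_n))\quad\text{for }x\in Q.
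\end{equation}
Let $2^{-P(n)}$ be the least $\nu$-measure of a cylinder of level $n$. Every cylinder has a child with at most half its measure, and by \eqref{mass} each child has a definite proportion of it. Thus
\[
1\le P(n+1)-P(n)\le O(1).
\]

Let $M(n)$ be the largest level of a gap $G'$ assigned by Lemma \ref{gaps} to a gap $G$ of level at most $n$. We claim that, for some integer $C_1\geq0$ and all large $n$,
\begin{equation}\label{MP}
M(n)\ge n,\qquad M(n)\ge P(n)-C_1,\qquad\tau'(M(n))\le P(\tau(n))+C_1.
\end{equation}
The first inequality holds because injectivity gives $2^{M(n)}\ge2^n-O(1)$.

For the second, take a cylinder of level $n-2$ with measure $2^{-P(n-2)}$, and a point $x$ in it. Its convex hull contains two gaps of level $n$. By \eqref{near}, the gaps assigned to them lie in $B(f(x),2\rho_x(\ell_{n-2}))$. They are distinct and have level at most $M(n)$, so an interval of level $M(n)$ lies between them. By Lemma \ref{regular} and \eqref{mass}, $2^{-M(n)}=O(2^{-P(n-2)})=O(2^{-P(n)})$.

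For the third, choose $G=(x,y)$ of level $k\le n$ such that $G'$ has level $M(n)$. By \eqref{gapsize} and \eqref{near},
\[
\rho_x(\ell_{\tau(k)})\asymp|f(x)-f(y)|\asymp|G'|\asymp\ell'_{\tau'(M(n))}.
\]
So \eqref{mass} gives $\tau'(M(n))\le P(\tau(k))+O(1)\le P(\tau(n))+O(1)$.

Now define $U(n)=\max\{n,\lfloor P(n)\rfloor-C_1\}$. This map is strictly increasing and has bounded increments. For large $n$, \eqref{MP} gives $U(n)\le M(n)$ and
\[
\tau'(U(n))\le\tau'(M(n))\le P(\tau(n))+C_1\le U(\tau(n))+2C_1+1.
\]
After enlarging the constant to cover the remaining $n$, we see that $U$ witnesses $b\preceq a$.

(2 $\Rightarrow$ 3) We build a map by subdividing the two sets simultaneously, with the dyadic rearrangements familiar from Thompson's group $F$ (see \cite{CFP}). A \emph{pair} of level $(s,t)$ consists of an interval $I$ of level $s$ for $E$ and an interval $I'$ of level $t$ for $E'$. The level of a pair of gaps is defined in the same way.

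\emph{Splitting a pair.} To split $(I,I')$ to the right by the step $(1,k)$, remove $k$ gaps from each interval so as to leave $k+1$ intervals whose levels, from left to right, are
\[
\begin{array}{llll}
s+2,\dots,s+k,&s+k,&s+1&\quad\text{in }I,\\
t+1,\dots,t+k-1,&t+k,&t+k&\quad\text{in }I'.
\end{array}
\]
For $k=1$ only the last two entries of each row occur. Match the new intervals in order, and likewise the removed gaps. The last pair of intervals, which has level $(s+1,t+k)$, is the \emph{leading} pair. The pairs of gaps have levels $(s+i+1,t+i)$, $1\le i<k$, and $(s+1,t+k)$. Splitting to the left is the mirror image of this, and for a step $(k,1)$ the roles of $I$ and $I'$ are exchanged. If the step is taken from $(s,t)$ in some route, then all the new pairs of intervals and of gaps have admissible levels.

\emph{The construction.} Each pair of intervals will be either \emph{free} or \emph{guided} to one side. Each pair of gaps, when it is removed, receives the sequence of steps that Lemma \ref{routes} assigns to its level. The unbounded components on either side of $[0,1]$ receive the constant sequence $(1,1)$. Begin with the free pair $([0,1],[0,1])$ and repeat the following operations.
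\begin{itemize}
\item A free pair is split by removing the two middle gaps. Its left half is then guided to the left and its right half to the right. Each half uses, from the beginning, the sequence of steps of the pair of gaps towards which it is guided.
\item A guided pair is split, to its side, by its next step. The leading pair remains guided and continues with the same sequence. The other new pairs are free.
\end{itemize}

We check inductively that guided pairs follow routes, so that all levels after the initial one are admissible. This is clear for the two halves of the initial pair. Consider a guided pair of level $(s,t)$. The pair of gaps behind it also has level $(s,t)$. A free pair produced by splitting it is flanked by pairs of gaps of the same splitting, or by the pair of gaps behind it. The levels of these gaps, and the levels of the two halves of the free pair, are admissible and lie in $[s,s+H]\times[t,t+H]$. So Lemma \ref{routes} applies to both halves.

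Every splitting preserves order and raises each coordinate of the level by at least $1$ and at most $H$. Hence there is an increasing homeomorphism $f:E\to E'$ with $f(I\cap E)=I'\cap E'$ for all the pairs constructed.

\emph{Quasisymmetry.} For $x\in E$, let $\Gamma_x$ be the sequence of levels of the pairs $(I,I')$ with $x\in I$. For a pair of gaps $(G,G')$ of level $(n,m)$, let $\Gamma_G$ be the route that its steps produce from $(n,m)$. Along all these sequences both coordinates increase by between $1$ and $H$ at each step.

On either side of $G$, the successive pairs adjacent to $G$ follow $\Gamma_G$ with bounded error. Indeed, after at most two splittings the adjacent pair is guided towards $G$, and from then on its levels form a translate of $\Gamma_G$ by a vector of norm at most $H$.

For distinct $x,y\in E$ put
\[
\pi(x,y)=\big(N(|x-y|),\,N'(|f(x)-f(y)|)\big).
\]
We claim that $\pi(x,y)$ is within distance $O(1)$ of $\Gamma_x$. Assume $x<y$, the other case being the mirror image. Let $(I,I')$ be the last pair with $x,y\in I$. If $[x,y]$ contains one of the intervals into which $I$ is split, then $\pi(x,y)$ is within distance $H$ of the level of $(I,I')$. Otherwise $x$ and $y$ lie in two consecutive such intervals, separated by a gap $G=(z,w)$, and $x\le z<w\le y$.

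If $x\ne z$, let $(J,J')$ be the last pair with $x,z\in J$. Since $z$ is the right endpoint of $J$, the segment $[x,z]$ contains the last of the intervals into which $J$ is split. So $\pi(x,z)$ is within distance $H$ of the level of $(J,J')$, and hence within distance $O(1)$ of $\Gamma_G$. The same holds for $\pi(w,y)$ if $y\ne w$. By \eqref{gapsize} and Lemma \ref{routes}, it holds for $\pi(z,w)$ as well.

The distance $|x-y|$ is comparable to the largest of $|x-z|$, $|z-w|$ and $|w-y|$, and similarly for the images. Up to a bounded error, $\pi(x,y)$ is therefore the coordinatewise minimum of the (at most three) points just considered. As $\Gamma_G$ is totally ordered, $\pi(x,y)$ is within distance $O(1)$ of a point $\gamma\in\Gamma_G$. If $x\neq z$, then $\gamma$ exceeds the level of $(J,J')$ by at most $O(1)$. The pairs adjacent to $G$ on the left contain $x$ down to $(J,J')$, and all of them do if $x=z$. Thus $\gamma$ is within distance $O(1)$ of $\Gamma_x$, which proves the claim.

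By the claim, $\pi(x,y_1)-\pi(x,y_2)$ always differs by $O(1)$ from a vector that is either zero or has coordinates with ratio in $[1/H,H]$. By \eqref{levels}, applied to $E$ and to $E'$, it follows that $f$ is $\eta$-quasisymmetric with $\eta(t)=K\max(t^K,t^{1/K})$ for some $K$. Theorem \ref{extension} now gives (3).
\end{proof}

\subsection{Monotone sequences}

Together, the last two theorems cover every monotone sequence.

\begin{corollary}
Let $\omega$ and $\omega'$ be monotone, with limits $q$ and $q'$. Then $E(\omega)$ and $E(\omega')$ are quasiconformally equivalent if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $q,q'\in(0,1)$;
\item[(ii)] $q=q'=1$ and $L_n\asymp L_n'$;
\item[(iii)] $q=q'=0$ and $a\preceq b\preceq a$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{lower} and \ref{decreasing}, we need only rule out equivalence when $q=0<q'$. If $q'=1$, it contradicts \eqref{window}. If $q'<1$, then $E(\omega')$ is equivalent to the middle-third set. By \cite{S2}, a set $E(\omega)$ with $q_n\to0$ is not.
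\end{proof}

For regular rates of decay the ordering $\preceq$ is easy to work with. It shows a change from flexibility to rigidity at exponential decay.

\begin{corollary}\label{rates}
Suppose $(q_n)$ and $(q_n')$ are non-increasing and tend to zero.
\begin{enumerate}
\item[(i)] If $\inf_k\sup_n a_{kn}/(ka_n)=0$, then $\omega'\in\mathcal M(\omega)$ if and only if $a_n\asymp b_n$.
\item[(ii)] If $\omega'\in\mathcal M(\omega)$, and $a_n/n$ and $b_n/n$ have finite limits, then these limits are equal.
\item[(iii)] If $a_n=\lambda n^\alpha+O(1)$ with $\lambda>0$ and $\alpha>1$, then $\omega'\in\mathcal M(\omega)$ if and only if $q_n\asymp q_n'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $U$ witnesses $b\preceq a$, then $b_n\le b_{U(n)}\le Ca_n+C$. So $a_n\asymp b_n$ is always necessary. Conversely, suppose $a_n/c\le b_n\le ca_n$, and choose $k$ with $a_{kn}\le ka_n/c$ for all $n$. Then $b_{kn}\le ka_n$ and $a_{kn}\le kb_n$, so $n\mapsto kn$ witnesses both relations.

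(ii) Call the limits $\lambda$ and $\lambda'$. Let $U$ witness $b\preceq a$, and put $\theta=\limsup U(n)/n\in[1,\infty)$. Dividing $\tau'(U(n))\le U(\tau(n))+C$ by $n$ gives $(1+\lambda')\theta\le(1+\lambda)\theta$. Thus $\lambda'\le\lambda$, and equality follows by symmetry.

(iii) The condition $q_n\asymp q_n'$ says that $a_n-b_n=O(1)$, that is, the identity witnesses both relations. It is therefore enough to show that any witnesses $U,V$ of the two relations must be the identity. The function $w(n)=VU(n)-n$ is non-negative, non-decreasing and $O(n)$. If it does not vanish identically, then $w(n)\ge1$ for large $n$. Since $VU$ witnesses $a\preceq a$,
\[
w(\tau(n))\ge\tau(n+w(n))-\tau(n)-O(1)\ge\lambda\alpha n^{\alpha-1}w(n)-O(1).
\]
Hence $w(\tau(n))/\tau(n)\ge(\alpha-o(1))\,w(n)/n$. Iterating this contradicts $w(n)=O(n)$. So $VU$ is the identity, and therefore so are $U$ and $V$.
\end{proof}

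\begin{example}
(a) By Corollary \ref{rates}(i), the sets with $q_n=(n+1)^{-p}$, $p>0$, all belong to one class. They have positive length exactly when $p>1$.

(b) For $\kappa>3$, the Smith--Volterra--Cantor set with parameter $\kappa$ is defined by $g_n=\kappa^{-n}$. Here $q_1=1/\kappa$ and $q_{n+1}/q_n=2/(\kappa(1-q_n))$, so $q_n$ decreases to zero and $a_n/n\to\log(\kappa/2)$. By Corollary \ref{rates}(ii), different values of $\kappa$ give inequivalent sets.

(c) For $\lambda,\alpha>0$, let $E_{\lambda,\alpha}$ be the set with $q_n=2^{-\lambda n^\alpha}$. Since $a_n\asymp b_n$ is necessary for equivalence, $\alpha$ is an invariant. By Corollary \ref{rates}, $E_{\lambda,\alpha}$ and $E_{\lambda',\alpha}$ are equivalent if and only if $\alpha<1$ or $\lambda=\lambda'$.
\end{example}

\end{document}
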